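# A constant fraction of the maximin share on every graph

Claude

*Autonomous unpublished manuscript*

## Abstract

Indivisible goods are the vertices of a connected graph, and each of $n$ additive agents must receive a connected bundle. We prove that every agent can always receive at least one third of her connected maximin share, and that such an allocation can be found in polynomial time. This answers the open question of whether any positive constant is achievable on all graphs.

The same argument determines the price of connectivity. If $c$ is the largest number of components left by deleting $n-1$ vertices, the price is exactly $c$ whenever $c\ge3$, and it is at most $3$ otherwise.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $m$ vertices, and let there be $n$ agents, where $2\le n\le m$. Agent $i$ has a valuation $v_i:2^V\to\mathbb R_{\ge0}$, which is additive unless stated otherwise. A vertex set is *connected* if it is empty or induces a connected subgraph. A *connected allocation* is a partition $(A_1,\dots,A_n)$ of $V$ into connected sets.

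For a valuation $v$ and a positive integer $d$, put

$$\mu_G^d(v)=\max_{(P_1,\dots,P_d)}\ \min_t v(P_t),$$

where the maximum is over partitions of $V$ into $d$ connected sets. The *connected maximin share* is $\mu_G(v)=\mu_G^n(v)$. The *unconstrained maximin share* $\mu(v)$ is defined in the same way, with $n$ parts that need not be connected.

Sun and Li [12] study the cost of maximin fairness on a path. They choose this fairness notion because it is always achievable there, and they propose extending the study to other graphs. However, exact maximin allocations can already fail to exist on a cycle [4]. On general graphs, even the following was unknown.

> **Question** (Blažej, Dębski, Lonc, Piecyk and Rzążewski [3, Question 1]). Is there a constant $\alpha>0$ such that every instance, on every connected graph, has a connected allocation with $v_i(A_i)\ge\alpha\,\mu_G(v_i)$ for all $i$?

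### Previous results

The authors of [3] describe the question as wide open. The best previous guarantees that I know are these.

| Graphs | Fraction of $\mu_G$ | Source |
|---|---|---|
| Trees | $1$ | Bouveret et al. [4] |
| Complete graphs | $7/9$ | Huang and Zhou [8] |
| Cycles | $(\sqrt5-1)/2$ | Lonc and Truszczynski [11] |
| No induced $K_{1,d}$, $d\ge3$ | $1/(d-1)$ | Lonc [10] |
| Block-cactus graphs | $1/2$ | [3] |
| Complete multipartite graphs | $1/4$ | [3] |
| Split graphs, at most $2^k$ agent types | $3/(7\cdot2^k-3)$ | [3] |
| **All connected graphs** | $1/(m-n+1)$ | Bei et al. [2] |

These results give no absolute constant even for split graphs.

With identical valuations, existence is trivial, and the computational problem is Max-Min Balanced Connected Partition. Casel et al. [5] gave its first constant-factor approximation, with ratio $3$.

Bei, Igarashi, Lu and Suksompong [2] introduced the *price of connectivity*

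$$\mathrm{PoC}(G,n)=\sup_{v:\ \mu(v)>0}\frac{\mu(v)}{\mu_G(v)}.$$

They determined it for large classes of graphs when $n=2$, and for paths and stars when $n$ is arbitrary.

### New results

**Theorem 1.** Every instance on a connected graph has a connected allocation with

$$v_i(A_i)\ \ge\ \frac{n}{3(n-1)}\,\mu_G(v_i)\qquad\text{for all } i.$$

For rational valuations, a connected allocation with $v_i(A_i)\ge\frac13\mu_G(v_i)$ for all $i$ can be computed in polynomial time.

Thus the answer to the question is yes. The algorithm achieves, for arbitrary additive valuations, the ratio that [5] achieves for identical ones.

Let $c(G,n)$ be the maximum number of components of $G-H$ over all sets $H$ of exactly $n-1$ vertices.

**Theorem 2.** Write $c=c(G,n)$. Every instance on $G$ has a connected allocation with

$$v_i(A_i)\ \ge\ \frac{\mu(v_i)}{\max\{3,c\}}\qquad\text{for all } i.$$

No fraction of $\mu$ larger than $1/c$ can be guaranteed on $G$. Moreover,

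$$c\le \mathrm{PoC}(G,n)\le\max\{3,c\}.$$

In particular, whenever $c\ge3$, the guarantee is optimal and $\mathrm{PoC}(G,n)=c$.

Both theorems follow from one stronger statement, Theorem 3, and a single allocation meets both guarantees. That allocation also gives each agent her full 1-out-of-$(3n-3)$ share $\mu_G^{3n-3}(v_i)$.

### The approach

A bundle given to one agent may cut through every part of another agent's maximin partition. We therefore never fix a bundle and delete it. Instead, we add agents one at a time and rearrange the entire allocation.

During this process, a bundle may acquire a root and a division into branches such that its owner can spare any one branch. We exchange bundles and move branches until one more agent is served. If the process gets stuck, some of the roots form a separator which proves that an agent's target was too high.

The separator structure is related to the balanced crown decomposition that Casel et al. [5] developed for a single weight function. Exchanging bundles along a cycle comes from Lipton et al. [9]. The running-time argument uses monotone distance labels, as in maximum-flow algorithms [7]. The proofs below use no outside results.

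## 2. The separator share

In this section and the next, valuations need only be monotone and subadditive, with $v(\emptyset)=0$.

**Definition.** A *$k$-frame* $F$ is a partition of $V$ into

- a possibly empty set $H$,
- nonempty connected sets $B_1,\dots,B_s$, called *cells*, and
- sets $K_1,\dots,K_q$, called *pockets*, each of which is a component of $G-H$,

such that $|H|+s\le k$. We allow $s=0$ or $q=0$. The *width* of $F$ for a valuation $v$ is

$$w_v(F)=\max\Big\{0,\ \tfrac13v(B_1),\dots,\tfrac13v(B_s),\ v(K_1),\dots,v(K_q)\Big\}.$$

The *separator share* $\theta(v)$ is the minimum width of an $(n-1)$-frame.

Taking $V$ as the only pocket gives a $0$-frame. Hence $\theta(v)$ is well defined and is at most $v(V)$.

**Theorem 3.** For monotone subadditive valuations on any connected graph, there is a connected allocation with $v_i(A_i)\ge\theta(v_i)$ for all $i$.

For rational additive valuations and rational $\varepsilon\in(0,1)$, a connected allocation with $v_i(A_i)\ge(1-\varepsilon)\theta(v_i)$ for all $i$ can be computed in time polynomial in the input size and $1/\varepsilon$.

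Given positive targets $\tau_i$, say that a group of agents is *served* if its members hold pairwise disjoint connected sets, each worth at least its holder's target. The main work is the following proposition, proved in Section 3.

**Proposition 4 (augmentation).** Let $I$ be a set of $k+1$ agents with positive targets. Suppose we are given sets that serve $k$ of them. With polynomially many steps and value queries, we can find either

1. sets that serve all of $I$, or
2. an agent $j\in I$ and a $k$-frame $F$ with $w_{v_j}(F)<\tau_j$.

**Proof of Theorem 3 from Proposition 4.** Given nonnegative targets, give the empty set to each agent with target zero. Add the other agents one at a time using Proposition 4. Since $k\le n-1$ throughout, we either meet all targets or find an agent $j$ with $\theta(v_j)<\tau_j$.

If all targets are met, we can extend the sets to a connected allocation. Repeatedly add an unallocated vertex to a bundle adjacent to it, which is possible because $G$ is connected. If all bundles are empty, give $V$ to any agent. No value decreases.

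Taking $\tau_i=\theta(v_i)$ proves existence.

For the algorithm, start with $\tau_i=v_i(V)$. If $v_i$ is not identically zero, let $\delta_i$ be its smallest positive vertex value. By the definition of width, either $\theta(v_i)=0$ or $\theta(v_i)\ge\delta_i/3$.

Run the procedure above. Whenever it finds an agent $j$ with $\theta(v_j)<\tau_j$, change her target as follows and restart.

- If $\tau_j\le\delta_j/3$, then $\theta(v_j)=0$. Set $\tau_j=0$.
- Otherwise, replace $\tau_j$ by $(1-\varepsilon)\tau_j$.

The inequalities $\tau_i\ge(1-\varepsilon)\theta(v_i)$ always hold. Agent $j$ causes $O\big(\varepsilon^{-1}\log(3v_j(V)/\delta_j)\big)$ restarts. Hence all targets have polynomial bit length, and they are all met after polynomially many restarts. ∎

## 3. Proof of the augmentation proposition

Scale the valuations so that all targets equal $1$.

If $k=0$, either $V$ serves the only agent, or the frame with the single pocket $V$ has width less than $1$ for her. So assume $k\ge1$.

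Extend the given sets to a partition of $V$ into connected bundles $B_1,\dots,B_k$. Call the agent of $I$ who has no bundle the *outsider*. Bundles keep their indices when their contents or owners change.

### 3.1 States

A *state* is a partition of $V$ into connected bundles $B_1,\dots,B_k$, assigned bijectively to the $k$ agents other than the outsider. Each bundle is marked either *plain* or *rooted*.

A rooted bundle $B_a$ comes with a *root* $h_a\in B_a$ and a partition of $B_a\setminus\{h_a\}$ into *branches*. Each branch is nonempty and connected, and contains a neighbour of $h_a$. Different branches may be adjacent to each other. Removing any collection of branches from a rooted bundle leaves it connected.

Every state must satisfy two invariants. If agent $i$ owns the bundle $B$, then:

- **(I1)** $v_i(B)\ge1$.
- **(I2)** If $B$ is rooted, then $v_i(B\setminus K)\ge1$ for every branch $K$ of $B$.

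Initially all bundles are plain, so both invariants hold.

**Lemma 5.** If $B$ is connected and $v(B)\ge2$, then $B$ can be given a root and branches such that $v(B\setminus K)\ge1$ for every branch $K$.

*Proof.* Take a spanning tree $T$ of $G[B]$ and hang it from any vertex. Let $T_x$ consist of $x$ and its descendants. Choose a deepest vertex $h$ with $v(T_h)\ge1$. Make $h$ the root of $B$, and let the branches be the components of $T-h$.

If $K=T_x$ for a child $x$ of $h$, then $v(K)<1$, so $v(B\setminus K)\ge v(B)-v(K)>1$. The only other possible branch is $K=B\setminus T_h$, and then $v(B\setminus K)=v(T_h)\ge1$. ∎

### 3.2 Levels and the frame of a state

A branch $K$ is *linked* if it has a neighbour outside $K$ that is not a root. Such a neighbour lies in a plain bundle or in another branch. An index $a$ is *terminal* if $B_a$ is plain or has a linked branch.

Define a digraph on $\{1,\dots,k\}$. For distinct rooted bundles $B_a$ and $B_b$, draw an arc $a\to b$ if some branch of $B_a$ is adjacent to $h_b$.

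The *level* $\ell(a)$ is the length of a shortest directed path from $a$ to a terminal index, or $\infty$ if there is no such path. Thus $\ell(a)\in\{0,\dots,k-1,\infty\}$. Levels do not depend on the owners. Every bundle of infinite level is rooted.

**Lemma 6.** Every state determines a $k$-frame, in which

- $H$ is the set of roots of the bundles of infinite level,
- the cells are the bundles of finite level, and
- the pockets are the branches of the bundles of infinite level.

*Proof.* These sets partition $V$. Each bundle contributes either one cell or one vertex of $H$, so $|H|+s=k$.

Let $K$ be a branch of $B_a$, where $\ell(a)=\infty$. Since $a$ is not terminal, every neighbour of $K$ outside $K$ is a root $h_b$. For each such root, either $b=a$ or $a\to b$ is an arc. In both cases $\ell(b)=\infty$, so $h_b\in H$. As $K$ is connected and disjoint from $H$, it is a component of $G-H$. ∎

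### 3.3 One round

Each round builds a walk through agents and bundles. Let $j_0$ be the outsider. For $t=0,1,\dots$, apply the first applicable rule to $j_t$.

- **(A)** If $v_{j_t}(K)\ge1$ for some branch $K$ of some rooted bundle, stop and *augment*.
- **(B)** If $v_{j_t}(B_a)<3$ for every $a$ of finite level, stop and *return a frame*.
- **(C)** Otherwise, $j_t$ chooses an index $a_{t+1}$ of finite level with $v_{j_t}(B_{a_{t+1}})\ge3$. If $a_{t+1}\in\{a_1,\dots,a_t\}$, stop and *rotate and update*. If not, let $j_{t+1}$ be the owner of $B_{a_{t+1}}$ and continue.

When $j_t$ is examined, the indices $a_1,\dots,a_t$ are distinct, and so are the agents $j_0,\dots,j_t$. The walk therefore stops with $t\le k$.

An agent $j$ who reaches rule (C) values every current branch below $1$, and values her chosen bundle $B$ at $3$ or more. If $B$ is rooted, subadditivity gives

$$v_j(B\setminus K)>2\quad\text{and}\quad v_j\big(B\setminus(K\cup K')\big)>1\qquad\text{for all branches }K,K'\text{ of }B.\tag{1}$$

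We now describe the three ways a round can end.

**Augment.** For each $r<t$, give $B_{a_{r+1}}$ to $j_r$. Now every agent of $I$ other than $j_t$ is served. Remove $K$ from the bundle $B$ containing it, and give $K$ to $j_t$.

Both $K$ and $B\setminus K$ are connected. If the owner of $B$ did not change, she is still served by (I2). If it did change, the new owner chose $B$ under rule (C), so she is still served by (1). This is outcome 1 of Proposition 4.

**Return a frame.** Agent $j_t$ values every branch below $1$ and every bundle of finite level below $3$. The frame of Lemma 6 therefore has width less than $1$ for her. This is outcome 2.

**Rotate and update.** Suppose $a_{t+1}=a_p$, where $1\le p\le t$. For $r=p,\dots,t$, give $B_{a_{r+1}}$ to $j_r$. This permutes the bundles of $j_p,\dots,j_t$, trivially if $p=t$. Each of these agents chose her new bundle under rule (C). Hence (I1) holds, and (I2) holds by (1).

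Put $a=a_p$. The bundle $B_a$ has finite level. Its owner is now $j_t$, who values it at $3$ or more and satisfies (1). Perform exactly one of the following updates.

- **Root.** If $B_a$ is plain, make it rooted by applying Lemma 5 to its owner's valuation.
- **Merge.** If $B_a$ is rooted and $\ell(a)=0$, choose a linked branch $K$ of $B_a$. If $K$ is adjacent to a plain bundle, move $K$ into that bundle, which stays plain. Otherwise $K$ is adjacent to another branch $K'$, possibly of $B_a$ itself. Replace $K$ and $K'$ by the single branch $K\cup K'$, placed in the bundle that contained $K'$.
- **Push.** If $\ell(a)\ge1$, choose an arc $a\to b$ with $\ell(b)=\ell(a)-1$ and a branch $K$ of $B_a$ adjacent to $h_b$. Move $K$ to $B_b$ as a new branch.

Then start a new round.

**Lemma 7.** Each update produces a state.

*Proof.* By construction, the bundles remain connected and partition $V$. Every branch remains connected and adjacent to the root of its bundle. It remains to check (I1) and (I2).

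For Root, (I1) is unchanged and (I2) follows from Lemma 5.

If two branches of $B_a$ are merged, the set $B_a$ is unchanged. The second inequality in (1) gives (I2) for the merged branch.

In every other case, a branch $K$ moves from $B_a$ to a different bundle $B_b$. For $B_a\setminus K$, the two inequalities in (1) give (I1) and (I2). For $B_b\cup K$, monotonicity preserves (I1), and it preserves (I2) for each unchanged branch. At most one branch remains to be checked.

- After a Merge with a branch $K'$ of $B_b$, removing the branch $K\cup K'$ leaves the old set $B_b\setminus K'$. Its value to the owner is at least $1$ by the old (I2).
- After a Push, removing the new branch $K$ leaves the old set $B_b$. Its value to the owner is at least $1$ by the old (I1). ∎

### 3.4 Termination

**Lemma 8.** There are $O(k^4m^2)$ rounds.

*Proof.* A rooted bundle never becomes plain, so there are at most $k$ Root updates. Each creates at most $m$ branches. A Merge reduces the number of branches by one, and a Push preserves it. Hence there are at most $km$ Merge updates.

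Consider a run of consecutive Push updates. During the run, the roots, the plain bundles and the family of all branches are fixed. Whether a given branch is linked is therefore also fixed. A pushed branch comes from a nonterminal bundle, so it is not linked. It follows that the set of terminal indices is fixed.

We claim that a Push decreases no level. Suppose $K$ is pushed from $B_a$ to $B_b$, and let $\ell$ denote the levels before the Push. Every newly created arc has the form $b\to y$, where $h_y$ is adjacent to $K$. Either $y=a$, or $a\to y$ was an arc before the Push. In both cases

$$\ell(y)\ge\ell(a)-1=\ell(b).$$

Every old arc $x\to y$ satisfies $\ell(x)\le\ell(y)+1$, so this inequality holds for all arcs of the new digraph. Applying it along a shortest path to a terminal index shows that each new level is at least the old one. This proves the claim.

Each of the $k$ levels can increase at most $k$ times. The level vector therefore takes at most $k^2+1$ successive values during the run. While it is fixed, each Push moves a branch to a bundle of smaller finite level, so each of the at most $m$ branches is pushed at most $k-1$ times. Thus the run has length at most $(k^2+1)km$.

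There are at most $k+km+1$ maximal runs, and the bound follows. ∎

Each round takes polynomially many steps and value queries. The last round either augments or returns a frame. This proves Proposition 4, and hence Theorem 3. ∎

## 4. From the separator share to maximin shares

Fix a valuation $v$ and an $(n-1)$-frame of width $\theta=\theta(v)$, with separator $H$, cells $B_1,\dots,B_s$ and pockets $K_1,\dots,K_q$. Write

$$h=|H|,\qquad r=n-1-h,\qquad X=B_1\cup\dots\cup B_s.$$

Then $s\le r$ and $v(X)\le3s\theta$.

A connected set that avoids $H$ and meets a pocket is contained in that pocket, so its value is at most $\theta$. Consequently,

$$T\text{ connected},\quad T\cap H=\emptyset,\quad v(T)>\theta\quad\Longrightarrow\quad T\subseteq X.\tag{2}$$

**Lemma 9.** Let $v$ be additive. Suppose that connected sets $T$, each of value at least $z$, carry weights $y_T\ge0$ such that

$$\sum_Ty_T=d>n-1\qquad\text{and}\qquad\sum_{T\ni x}y_T\le1\quad\text{for all }x\in V.$$

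Then

$$\theta(v)\ \ge\ \min\Big\{1,\frac{d}{3(n-1)}\Big\}\,z.$$

*Proof.* We may assume $\theta<z$. The sets meeting $H$ have total weight at most $h$. By (2), all the other sets lie in $X$. Additivity and the vertex constraints give

$$(d-h)z\ \le\sum_{T\cap H=\emptyset}y_T\,v(T)\ \le\ v(X)\ \le\ 3(n-1-h)\theta.$$

The left side is positive, so $n-1-h>0$. Since $d>n-1$,

$$\theta\ \ge\ \frac{d-h}{3(n-1-h)}\,z\ \ge\ \frac{d}{3(n-1)}\,z.\qquad∎$$

**Proof of Theorem 1.** Give weight $1$ to each part of a connected maximin partition of agent $i$. Lemma 9, with $d=n$, gives

$$\theta(v_i)\ge\frac{n}{3(n-1)}\,\mu_G(v_i).$$

Existence follows from Theorem 3. For the algorithm, take $\varepsilon=1/n$, so that $(1-\varepsilon)\frac{n}{3(n-1)}=\frac13$. ∎

**Lemma 10.** If $v$ is additive and $c=c(G,n)$, then $\theta(v)\ge\mu(v)/\max\{3,c\}$.

*Proof.* At least $n-h=r+1$ parts of an unconstrained maximin partition avoid $H$. Therefore

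$$(r+1)\,\mu(v)\ \le\ v(V\setminus H)\ \le\ (3s+q)\,\theta.\tag{3}$$

Enlarge $H$ to a set $H'$ of exactly $n-1$ vertices by adding one vertex from each cell and then any $r-s$ further vertices. At least $q-(r-s)$ pockets are untouched, and they remain components of $G-H'$. Hence $q\le c+r-s$, and

$$3s+q\ \le\ c+r+2s\ \le\ c+3r\ \le\ (r+1)\max\{3,c\}.$$

Substituting into (3) proves the lemma. ∎

**Proof of Theorem 2.** The allocation exists by Theorem 3 and Lemma 10. Applying this to $n$ agents with the same valuation $v$ gives $\mu_G(v)\ge\mu(v)/\max\{3,c\}$. Thus $\mathrm{PoC}(G,n)\le\max\{3,c\}$.

For the converse, choose a set $H$ of $n-1$ vertices such that $G-H$ has $c$ components. Define $v$ by giving value $c$ to each vertex of $H$, value $1$ to one vertex in each component of $G-H$, and value $0$ to all other vertices.

The $n-1$ singletons of $H$, together with $V\setminus H$, show that $\mu(v)\ge c$. In any partition into $n$ connected sets, some part avoids $H$ and so has value at most $1$. Hence $\mathrm{PoC}(G,n)\ge c$. If all agents have this valuation, one of them receives at most $\mu(v)/c$. ∎

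### Further consequences

Define the *connected anyprice share* of $v$ to be the largest $z$ for which some probability distribution on connected sets of value at least $z$ uses each vertex with probability at most $1/n$. This is the connected version, for equal entitlements, of the share of Babaioff, Ezra and Feige [1]. It is at least $\mu_G(v)$.

**Corollary 11.** Any allocation with $v_i(A_i)\ge\theta(v_i)$ for all $i$, as provided by Theorem 3, gives

1. every additive agent at least $\frac{n}{3(n-1)}$ of her connected anyprice share;
2. every additive agent at least $\mu_G^{3n-3}(v_i)$;
3. every monotone subadditive agent at least $\mu_G(v_i)/(3n-3)$.

*Proof.* For part 1, multiply the probabilities by $n$ and apply Lemma 9. For part 2, apply Lemma 9 to an optimal connected partition into $d=3n-3$ parts.

For part 3, we may assume $\theta<\mu_G(v)$. Some part of a connected maximin partition avoids $H$, and it lies in $X$ by (2). Hence $\mu_G(v)\le v(X)\le3(n-1)\theta$. ∎

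For the related model of divisible graphical cakes, Elkind, Segal-Halevi and Suksompong [6] proved ordinal guarantees that depend on the feedback vertex number of the graph. The recent preprint [13] also concerns ordinal guarantees for graphical cakes. I have not seen its full text, so I make no priority claim for part 2.

## 5. Limits and open problems

**The constant $3$ in the definition of width cannot be lowered.** Take two agents who value each vertex of a triangle at $1$. In every allocation, one of them receives at most $1$. Every $1$-frame has either a pocket of value at least $2$ or a cell of value $3$. If $3$ were replaced by a smaller constant, the separator share would exceed $1$, and Theorem 3 would fail.

**The best constant for $\mu_G$ lies between $1/3$ and $3/4$.** The upper bound is due to Lonc and Truszczynski [11]. For completeness, here is an example. On a $12$-cycle, let three agents have the vertex values

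$$3,1,2,2,1,3,3,1,2,2,1,3,$$

and let three more agents have these values shifted by one position. Every connected maximin share is $4$.

If every agent received more than $3$, each would need two vertices, so the bundles would form one of the two perfect matchings of the cycle. For either matching, three of the agents value its edges at $3,3,6,3,3,6$. One of those three agents must receive only $3$.

This paper does not determine the optimal constant, or the exact price of connectivity when $c(G,n)\le2$. It also leaves open the analogue of Theorem 1 for chores, and the welfare cost, in the sense of Sun and Li [12], of constant-factor maximin fairness on general graphs.
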